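\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\minimize{\mathop{\rm minimize}\limits}
\def\ovr{\mathop{\rm over}}
\def\dom{\mathop{\rm dom}}
\def\cl{\mathop{\rm cl}}
\def\inte{\mathop{\rm int}}
\def\rinte{\mathop{\rm rint}}
\def\reals{\mathbb{R}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Duality without semicontinuity in nonlinear optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a duality theorem for transport problems whose objective is a convex integral functional of a vector measure and of its marginals. The number of marginals is arbitrary and the integrands need only be Borel in the state variable. Under a weak constraint qualification, there is no duality gap and optimal plans admit measurable potentials. In particular, Kantorovich duality holds for any number of marginals and every nonnegative Borel cost that is finite almost everywhere for the product of the marginals. With three or more marginals, the potentials need not certify optimality. We find the sharp condition on the lower tail of the density of the reference measure under which they do.
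\end{abstract}

\section{Introduction}

Fix $T\ge1$ and Borel probability measures $\mu_t$ on Polish spaces $S_t$, $t=0,\ldots,T$, and denote their product on $S=\prod_tS_t$ by $\nu$. Given a reference probability measure $\mu$ on $S$, we study the problem
\begin{equation}\label{d}\tag{D}
\begin{split}
\minimize\quad &\sum_{t=0}^T\int_{S_t}g_t^*(d\lambda_t/d\mu_t)d\mu_t+\int_Sh^*(d\lambda^a/d\mu)d\mu\\
&+\int_S(h^*)^\infty(d\lambda^s/d|\lambda^s|)d|\lambda^s|
\end{split}
\end{equation}
over $\reals^d$-valued measures $\lambda$ with marginals $\lambda_t\ll\mu_t$. Here $g_t^*$ and $h^*$ are the conjugates of convex normal integrands $g_t$ and $h$, $(h^*)^\infty$ is the recession function of $h^*$, and $\lambda=\lambda^a+\lambda^s$ is the Lebesgue decomposition with respect to $\mu$. The Monge--Kantorovich problem, its capacity constrained version and the Schr\"odinger problem are all of this form.

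Pennanen and Perkki\"o \cite{pp} obtained \eqref{d} as the dual of a problem over continuous functions, and we keep their convention of calling the problem over functions the primal one. Their general results on duality, optimality and existence \cite[Theorems~2, 12 and 15]{pp} lead to a complete theorem for scalar problems with fixed marginals \cite[Theorem~19]{pp}: there is no duality gap, both \eqref{d} and a relaxed primal problem have solutions, and the solutions are characterized by pointwise conditions. That theorem has three hypotheses. The integrand $h$ has to satisfy topological conditions, which for a linear cost require lower semicontinuity. The function $h^*(v,\cdot)$ has to be integrable for all $v$ near $1$, which is a uniform Slater condition. Finally, either $\mu=\nu$, or $\nu\ll\mu$ and there are only two marginals.

Our main result, Theorem~\ref{thm:main}, gives the absence of a duality gap and the existence of potentials without the topological conditions. It covers all $T$ and $d$ as well as nonlinear marginal terms, for measures with values in a pointed cone. When $\nu\ll\mu$, its constraint qualification follows from a pointwise Slater condition with no uniformity (Theorem~\ref{thm:slater}). For almost everywhere finite costs with fixed marginals, no qualification is needed (Theorem~\ref{thm:finite}).

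The result seems to be new even for linear costs. Kellerer \cite{kel} proved Kantorovich duality for any number of marginals when the cost $c\ge0$ is lower semicontinuous, or Borel and dominated by a sum of integrable functions. Beiglb\"ock and Schachermayer \cite{bs} proved it for Borel costs that are merely finite $\nu$-almost everywhere, but only for two marginals. Their proof truncates nonintegrable potentials, a step that fails for three marginals. Corollary~\ref{cor:mk} extends their duality theorem to every $T$.

It is natural to ask whether the whole of \cite[Theorem~19]{pp}, including the sufficiency of the pointwise conditions, holds for every $T$ when $\nu\ll\mu$. It does not. Let $w$ be the density of the absolutely continuous part of $\mu$ with respect to $\nu$. Theorem~\ref{thm:suff} shows that the theorem does extend to every $T$ if
\[
\int_0^1\ln\frac1{\nu(w\le\tau)}\,d\tau=\infty,
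\]
and Theorem~\ref{thm:sharp} shows that no weaker bound on $\nu(w\le\tau)$ is enough when $T\ge2$.

As in Beiglb\"ock, L\'eonard and Schachermayer \cite{bls}, we start by perturbing the marginals in $L^1$. This produces cheap plans whose marginals are almost right. Since the objective need not be lower semicontinuous under narrow convergence, narrow limits of such plans are of no use. The main new step is to glue the plans together so that they converge in total variation, where Fatou's lemma applies.

\section{Integral functionals}\label{sec:if}

Throughout, $g_t$ and $h$ are proper convex Borel normal integrands on $\reals^d$ in the sense of \cite[Chapter~14]{rw}, and the $t$-th marginal of $\mu$ is absolutely continuous with respect to $\mu_t$. We put $D(s):=\cl\dom h(\cdot,s)$, so that $(h^*)^\infty$ is the support function $\sigma_D$. A property holds {\em quasi everywhere} (q.e.) if it holds on a product of sets of full $\mu_t$-measure.

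Let $L^q:=\prod_tL^q(\mu_t;\reals^d)$, with $\|m\|_1:=\sum_t\int|m_t|d\mu_t$ and the pairing $\langle x,m\rangle:=\sum_t\int x_t\cdot m_t\,d\mu_t$. Let $M$ be the space of finite $\reals^d$-valued Borel measures on $S$ with $|\lambda|_t\ll\mu_t$ for all $t$. It is a Banach space under the total variation norm, and
\[
A\lambda:=(d\lambda_t/d\mu_t)_{t=0}^T
\]
defines an operator $A:M\to L^1$ of norm at most $T+1$. What holds q.e.\ holds $\mu$-a.e., and $|\lambda|$-a.e.\ for every $\lambda\in M$. For $m\in L^1$, $\lambda\in M$ and Borel $B\subset S$, let
\begin{align*}
I(m)&:=\sum_t\int_{S_t}g_t^*(m_t)d\mu_t,\\
J(\lambda;B)&:=\int_Bh^*(d\lambda^a/d\mu)d\mu+\int_B\sigma_D(d\lambda^s/d|\lambda^s|)d|\lambda^s|,
\end{align*}
and $J(\lambda):=J(\lambda;S)$. Problem \eqref{d} is to minimize $C(\lambda):=I(A\lambda)+J(\lambda)$ over $M$.

To Borel functions $x_t:S_t\to\reals^d$ we always associate
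\[
u(s):=-\sum_{t=0}^Tx_t(s_t),
\]
and $\Phi$ denotes the set of all $x=(x_t)$ with $u\in D$ q.e. The primal problem is
\begin{equation}\label{p}\tag{P}
\minimize\quad F(x):=\sum_t\int_{S_t}g_t(x_t)d\mu_t+\int_Sh(u)d\mu\quad\ovr\ x\in\Phi\cap L^\infty,
\end{equation}
with $F:=+\infty$ on $L^\infty\setminus\Phi$. In each problem, {\em feasible} means that the objective is finite. The following is in force unless stated otherwise.

\begin{assumption}\label{a1}
\leavevmode
\begin{enumerate}
\item[(i)] $g_t(y,\cdot)$ is $\mu_t$-integrable for every $y\in\reals^d$ and every $t$.
\item[(ii)] There is $p\in\reals^d$ with $|v|\le p\cdot v$ for all $s\in S$ and $v\in\dom h^*(\cdot,s)$.
\item[(iii)] $0\in D(s)$ for all $s$, $h(0,\cdot)$ is $\mu$-integrable and $J\not\equiv+\infty$.
\end{enumerate}
\end{assumption}

We say that the {\em marginals are fixed} if $d=1$, $g_t(y,s_t)=y$ and $h(\cdot,s)$ is nondecreasing. Then (i) and (ii) hold, and every feasible $\lambda$ is a probability measure with marginals $\mu_t$.

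Subtracting integrable functions from $g_t$ and $h$ shifts the two objectives by opposite constants. In the proofs of the general results we may therefore assume that $g_t^*\ge0$ and $h^*\ge0$ a.e. Also $\sigma_D\ge0$, by (iii). We will use the following facts.

By (i), the conjugate of $I$ is $x\mapsto\sum_t\int g_t(x_t)d\mu_t$, and the sublevel sets of $I$ are weakly compact in $L^1$ \cite[Corollaries~2A and 2B]{roc71}. The set function $J(\lambda;\cdot)$ is a nonnegative measure, absolutely continuous with respect to $\mu+|\lambda|$. The function $J(\cdot;B)$ is convex and depends only on the restriction of $\lambda$ to $B$. It is lower semicontinuous (lsc) in norm by Fatou's lemma, because the Lebesgue decomposition is norm continuous and a sequence of singular parts has a common dominating measure. Finally, the inequality in (ii) also holds on $\dom\sigma_{D(s)}$. Thus $J(\lambda)<\infty$ implies $|\lambda|\le p\cdot\lambda$, and then, for every Borel $B$,
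\begin{equation}\label{dom}
|A(1_B\lambda)_t|\le d|\lambda|_t/d\mu_t\le|p|\,|(A\lambda)_t|.
\end{equation}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:conj}
Let $B\subset S$ be Borel, let $u:B\to\reals^d$ be any bounded Borel function and let $\lambda\in\dom J$. Then
\[
\sup_{\lambda'\in M}\left\{\int_Bu\,d\lambda'-J(\lambda';B)\right\}=
\begin{cases}
\int_Bh(u)d\mu&\text{if $u\in D$ q.e.\ on $B$},\\
+\infty&\text{otherwise}.
\end{cases}
\]
The supremum is unchanged if we require that $\lambda'=\lambda$ outside $B$ and $A(\lambda'-\lambda)\in L^\infty$.
\end{lemma}

The duality theory rests on the lsc convex function
\[
W(e):=-\inf_{x\in L^\infty}\{F(x)+\langle x,e\rangle\},\qquad e\in L^1.
\]
The following description of $W$ adapts the argument of \cite[Theorem~1.2]{bls} to our setting.

\begin{lemma}\label{lem:W}
For every $e\in L^1$,
\[
W(e)=\inf\left\{I(m)+\limsup_nJ(\lambda^n)\;\middle|\;m\in L^1,\ \lambda^n\in M,\ \|A\lambda^n-m-e\|_1\to0\right\}.
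\]
In particular, $W(A\lambda-m)\le I(m)+J(\lambda)$ and $-\inf\eqref{p}=W(0)\le\inf\eqref{d}$.
\end{lemma}

\begin{proof}
Let $V$ be the lsc hull of the convex function $m\mapsto\inf\{J(\lambda)\mid A\lambda=m\}$. The right side equals $\tilde W(e):=\inf_m\{I(m)+V(m+e)\}$. This function is proper, convex and nonnegative. It is lsc, since $V$ is nonnegative and weakly lsc and $I$ has weakly compact sublevel sets. By Lemma~\ref{lem:conj},
\[
\tilde W^*(-x)=I^*(x)+\sup_\lambda\left\{\int_Su\,d\lambda-J(\lambda)\right\}=F(x),
\]
so $\tilde W=W$ by the biconjugate theorem.
\end{proof}

\section{Conjugate duality}\label{sec:cd}

A {\em weight} is a family $a=(a_t)$ of Borel functions $a_t:S_t\to(0,1]$. It defines the Banach space $L_a\subset L^1$ of those $e$ for which $\|e\|_a:=\max_t\|e_t/a_t\|_\infty$ is finite. We put
\[
Z_a:=L_a\cap\bigcup_{\alpha>0}\alpha\dom W.
\]

\begin{assumption}\label{a2}
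There is a weight $a$ such that $Z_a$ is a closed linear subspace of $L_a$.
\end{assumption}

Like the hypothesis of \cite[Theorem~2]{pp}, this is a condition of Attouch--Brezis type \cite{ab}. Here, however, it concerns perturbations of the marginals, and only those dominated by a weight that may decay as fast as we wish. Section~\ref{sec:cq} gives conditions on the integrands that imply it.

For $x\in\Phi$ and feasible $\lambda$, write $m=A\lambda$, $\rho=d\lambda^a/d\mu$, $\rho^s=d\lambda^s/d|\lambda^s|$ and
\begin{align*}
\Delta(x,\lambda):={}&\sum_t\int_{S_t}[g_t(x_t)+g_t^*(m_t)-x_t\cdot m_t]d\mu_t\\
&+\int_S[h(u)+h^*(\rho)-u\cdot\rho]d\mu+\int_S[\sigma_D(\rho^s)-u\cdot\rho^s]d|\lambda^s|.
\end{align*}
All the integrands are nonnegative by Fenchel's inequality. For bounded $x$ we have $\Delta(x,\lambda)=F(x)+C(\lambda)$. In general, $\Delta(x,\lambda)=0$ is equivalent to
\begin{equation}\label{oc}
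\begin{aligned}
d\lambda_t/d\mu_t&\in\partial g_t(x_t)&&\mu_t\text{-a.e.},\quad t=0,\ldots,T,\\
d\lambda^a/d\mu&\in\partial h(u)&&\mu\text{-a.e.},\\
d\lambda^s/d|\lambda^s|&\in N_D(u)&&|\lambda^s|\text{-a.e.},
\end{aligned}
\end{equation}
where $N_D$ is the normal cone. These are the optimality conditions of \cite{pp}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a1} and \ref{a2}, $\inf\eqref{d}=-\inf\eqref{p}$ and this value is finite. Moreover, there is an $x\in\Phi$ such that
\begin{equation}\label{gap}
\Delta(x,\lambda)\le C(\lambda)-\inf\eqref{d}\qquad\text{for every feasible $\lambda$}.
\end{equation}
In particular, every solution of \eqref{d} satisfies \eqref{oc} with this $x$.
\end{theorem}

The proof relies on the following lemma, which does not need Assumption~\ref{a2}. It moves a sequence of approximate plans into a small ball of $M$, at the price of an error in the limiting marginals that is small in $L_a$, and not merely in $L^1$.

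\begin{lemma}\label{lem:glue}
Let $A\lambda^n\to m$ in $L^1$ and $\limsup J(\lambda^n)\le\gamma<\infty$. For every weight $a$ and $\epsilon>0$, there exist a finite convex combination $\hat\lambda$ of the $\lambda^n$, a sequence $(\tilde\lambda^n)$ in $M$ and $e\in L_a$ such that $\|e\|_a\le\epsilon$, $A\tilde\lambda^n\to m+e$ in $L^1$ and
\begin{equation}\label{glue}
J(\tilde\lambda^n)\le\gamma+\epsilon,\qquad\|\tilde\lambda^n-\hat\lambda\|\le\epsilon\qquad\text{for all $n$}.
\end{equation}
\end{lemma}

\begin{proof}
We first choose a large rectangle on which neither mass nor cost concentrates. After discarding finitely many terms, the measures $\omega^n:=|\lambda^n|+J(\lambda^n;\cdot)$ have marginal densities bounded in $L^1(\mu_t)$. The biting lemma \cite{bm} says that a bounded sequence in $L^1(\mu_t)$ has a subsequence that is uniformly integrable on sets of measure arbitrarily close to one. By \eqref{dom}, the marginal densities of $|\lambda^n|$ are uniformly integrable on all of $S_t$. Passing to a subsequence, we thus find a Borel rectangle $B=\prod_tB_t$ and $b<\infty$ such that
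\begin{equation}\label{B1}
|m_t|\le b\ \text{ and }\ 1/a_t\le b\ \text{ on }B_t,\qquad\sup_n|\lambda^n|(B^c)\le\epsilon/4,
\end{equation}
and, for Borel rectangles $R=\prod_tR_t$ with $R_t\subset B_t$,
\begin{equation}\label{B2}
\sup_n\omega^n(B\setminus R)\to0\quad\text{as}\quad\sum_t\mu_t(B_t\setminus R_t)\to0.
\end{equation}
Along a further subsequence, $J(\lambda^n;B)\to\gamma_1$ and $J(\lambda^n;B^c)\to\gamma_2$ with $\gamma_1+\gamma_2\le\gamma$, and $A(1_B\lambda^n)$ converges weakly by the Dunford--Pettis theorem. By Mazur's lemma, we may replace $\lambda^n$ by a convex combination of $\lambda^n,\lambda^{n+1},\ldots$ so that $A(1_B\lambda^n)$ converges in norm. By convexity, \eqref{B1} and \eqref{B2} remain valid, and $\gamma_1$ and $\gamma_2$ bound the upper limits of $J(\lambda^n;B)$ and $J(\lambda^n;B^c)$.

Fix a free ultrafilter on the positive integers. For Borel $R$, let $m(R)$ be the weak limit of $A(1_R\lambda^n)$ along the ultrafilter. By \eqref{dom}, it exists and satisfies $|m(R)_t|\le|p||m_t|$. Put $b':=|p|(2b+1)$ and fix an integer $N\ge b(1+b')/\epsilon$. For each $k$, define decreasing rectangles $R^{k,i}=\prod_tR_t^{k,i}$ and errors $e^{k,i}$, $i=1,\ldots,N$, by
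\begin{align*}
R_t^{k,1}&:=B_t\cap\{|(A\lambda^k)_t-m_t|\le1\},\\
e^{k,i}&:=A(1_{R^{k,i}}\lambda^k)-m(R^{k,i}),\\
R_t^{k,i+1}&:=R_t^{k,i}\cap\{|e_t^{k,i}|\le1/N\}.
\end{align*}
We have
\[
\|e^{k,i}\|_1\le\|A(1_B\lambda^k)-m(B)\|_1+2(T+1)\sup_n\omega^n(B\setminus R^{k,i}).
\]
Induction on $i$, using \eqref{B2} and Markov's inequality, shows that $\mu_t(B_t\setminus R_t^{k,i})\to0$ as $k\to\infty$. We can therefore fix $k$ so that, for all $n\ge k$,
\[
\omega^n(B\setminus R^{k,N})\le\epsilon/4,\quad J(\lambda^n;B)\le\gamma_1+\epsilon/4,\quad J(\lambda^n;B^c)\le\gamma_2+\epsilon/4.
\]
Write $R^i=R^{k,i}$ and $e^i=e^{k,i}$. Let $\hat\lambda:=\lambda^k$ and, for $n\ge k$,
\[
\check\lambda^n:=\frac1N\sum_{i=1}^N\left(1_{R^i}\hat\lambda+1_{S\setminus R^i}\lambda^n\right),\qquad e:=\frac1N\sum_{i=1}^Ne^i.
\]
These measures satisfy \eqref{glue}, since
\begin{align*}
J(\check\lambda^n)&\le J(\hat\lambda;B)+J(\lambda^n;B\setminus R^N)+J(\lambda^n;B^c)\le\gamma+\epsilon,\\
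\|\check\lambda^n-\hat\lambda\|&\le(|\lambda^n|+|\lambda^k|)(S\setminus R^N)\le\epsilon.
\end{align*}
Along the ultrafilter, $A\check\lambda^n\to m+e$ weakly. Mazur's lemma gives convex combinations $\tilde\lambda^n$ of the $\check\lambda^n$ with $A\tilde\lambda^n\to m+e$ in norm, and these still satisfy \eqref{glue}.

It remains to estimate $e$. Almost everywhere, $e_t^i$ vanishes outside $R_t^i$, and $|e_t^i|\le b'$ by \eqref{dom} and \eqref{B1}. At a point where $|e_t^i|>1/N$, all the later $e_t^j$ vanish. Thus at most one of the $N$ terms exceeds $1/N$ in norm, so $|e_t|\le1_{B_t}(1+b')/N$ and $\|e\|_a\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The restriction of $W$ to the Banach space $Z_a$ is convex and lsc, and its domain is absorbing. It is therefore finite, continuous and subdifferentiable at the origin \cite[Corollary~8B and Theorem~11]{roc74}. Choose $\eta\in(0,1]$ and $\beta<\infty$ such that
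\begin{equation}\label{bound}
W(e)<\beta\qquad\text{for all $e\in Z_a$ with $\|e\|_a\le\eta$}.
\end{equation}

{\em Absence of a gap.} Fix $\gamma>W(0)$. Call a sequence $(\lambda^n)$ {\em admissible} if $A\lambda^n$ converges in $L^1$ to some $m$ and
\[
\gamma_0:=I(m)+\limsup J(\lambda^n)<\gamma.
\]
Admissible sequences exist by Lemma~\ref{lem:W}. We claim that, for every admissible $(\lambda^n)$ and $\epsilon>0$, there is another admissible sequence that lies within distance $\epsilon$ of a fixed convex combination of the $\lambda^n$.

Let $\delta\in(0,1)$ and apply Lemma~\ref{lem:glue} with cost bound $\limsup J(\lambda^n)$ and tolerance $\delta\eta$ to get $\hat\lambda$, $\tilde\lambda^n$ and $e$. By Lemma~\ref{lem:W}, $e\in Z_a$. Hence $e':=-(1-\delta)e/\delta$ belongs to $Z_a$, and $\|e'\|_a\le\eta$. By \eqref{bound} and Lemma~\ref{lem:W}, there are $m'\in L^1$ and $\theta^n\in M$ with
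\[
A\theta^n\to m'+e',\qquad I(m')+\limsup J(\theta^n)<\beta.
\]
Put $\bar\lambda^n:=(1-\delta)\tilde\lambda^n+\delta\theta^n$. The errors cancel, so $A\bar\lambda^n\to\bar m:=(1-\delta)m+\delta m'$, and
\[
I(\bar m)+\limsup J(\bar\lambda^n)\le\gamma_0+\delta+\delta\beta.
\]
The sublevel sets of $I$ are bounded, so \eqref{dom} bounds $\limsup\|\theta^n\|$ and $\limsup\|\tilde\lambda^n\|$ by a constant $K$ independent of $\delta$. Thus $\limsup\|\bar\lambda^n-\hat\lambda\|\le(1+2K)\delta$. The claim follows by taking $\delta$ small and discarding finitely many terms.

Iterating the claim, we get for each $j\ge1$ an admissible sequence contained in the closed ball of radius $2^{-j}$ around a point $\hat\lambda^j$, where $\hat\lambda^{j+1}$ is a convex combination of terms of the $j$-th sequence. Then $\|\hat\lambda^{j+1}-\hat\lambda^j\|\le2^{-j}$, so $\hat\lambda^j$ converges in norm to some $\lambda$. Let $m^j$ be the limit of the marginal densities of the $j$-th sequence, and pick a term $\zeta^j$ of that sequence with $I(m^j)+J(\zeta^j)<\gamma$. Since $\zeta^j\to\lambda$ and $m^j\to A\lambda$ in norm, lower semicontinuity gives $C(\lambda)\le\gamma$. Together with Lemma~\ref{lem:W}, this proves $\inf\eqref{d}=W(0)=-\inf\eqref{p}$.

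{\em Existence of $x$.} Extend a subgradient of $W|_{Z_a}$ at the origin to $\xi\in L_a^*$. As $W=+\infty$ on $L_a\setminus Z_a$,
\[
W(e)\ge W(0)+\xi(e)\qquad\forall e\in L_a.
\]
By the Yosida--Hewitt theorem \cite{yh}, a continuous linear functional on $L^\infty(\mu_t)$ is the sum of an integrable function and a functional that is carried by each member of a decreasing sequence of sets whose measures tend to zero. Since $L_a$ is isometric to $L^\infty$, there are thus Borel functions $x_t:S_t\to\reals^d$ and increasing sets $R_t^j$ with $\mu_t(R_t^j)\to1$ such that $\xi(e)=-\langle x,e\rangle$ whenever, for some $j$, each $e_t$ vanishes outside $R_t^j$. Shrinking the sets, we may assume that $x_t$ and $1/a_t$ are bounded on $R_t^j$.

Let $\lambda$ be feasible, $m=A\lambda$ and $R=\prod_tR_t^j$. Consider $\lambda'$ and $m'$ such that $\lambda'=\lambda$ outside $R$, $m_t'=m_t$ outside $R_t^j$, and $A(\lambda'-\lambda)$ and $m'-m$ are bounded. Then $e:=A\lambda'-m'$ belongs to $L_a$ and $\xi(e)=-\langle x,e\rangle$, so
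\[
I(m')+J(\lambda')\ge W(e)\ge W(0)+\langle x,m'-m\rangle+\int_Ru\,d(\lambda'-\lambda).
\]
Equivalently,
\begin{multline*}
\Big[\langle x,m'-m\rangle-I(m')+I(m)\Big]\\
+\Big[\int_Ru\,d(\lambda'-\lambda)-J(\lambda';R)+J(\lambda;R)\Big]\le C(\lambda)-W(0).
\end{multline*}
Maximize the first bracket by the interchange rule \cite[Theorem~14.60]{rw} and the second by Lemma~\ref{lem:conj}. It follows that $u\in D$ q.e.\ on $R$, and that the integrals defining $\Delta(x,\lambda)$, restricted to $R_t^j$ and $R$, add up to at most $C(\lambda)-W(0)$. A feasible $\lambda$ exists by the first part of the proof, so letting $j\to\infty$ gives $x\in\Phi$. Monotone convergence gives \eqref{gap}.
\end{proof}

The Yosida--Hewitt decomposition is a standard tool for integral functionals \cite{roc71}, and it was applied to linear two-marginal transport in \cite{bls2}. Inequality \eqref{gap} is an analogue of Csisz\'ar's inequality for entropic projections \cite{csi}. L\'eonard \cite{leo} obtains multipliers in abstract dual spaces under weak constraint qualifications when the objective is itself a convex conjugate.

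\begin{remark}
The function $\hat F(x):=\sup\{\Delta(x,\lambda)-C(\lambda)\mid\lambda\text{ feasible}\}$ extends $F$ from $\Phi\cap L^\infty$ to $\Phi$, and $\hat F\ge-\inf\eqref{d}$. Inequality \eqref{gap} says that $\hat F$ attains this bound. By contrast, for Borel integrands the infimum in \eqref{d} need not be attained. For uniform marginals on $[0,1]$, the linear cost $|s_0-s_1|^2+1_{\{s_0=s_1\}}$ is an example \cite{bs}.
\end{remark}

\section{Constraint qualifications}\label{sec:cq}

Call $e\in L^1$ {\em balanced} if $\int e_td\mu_t$ does not depend on $t$. When $t$ is given, we write $s=(y,z)$ with $y=s_t$, and denote the product of the other marginals by $\nu_{-t}$. We first realize balanced perturbations as marginals of measures with small densities.

\begin{lemma}\label{lem:fix}
Let $r:S\to[0,1]$ be Borel and let $a$ be a weight such that, for every $t$ and $\mu_t$-a.e.\ $y$, the set $E_y:=\{z\mid r(y,z)\ge a_t(y)\}$ has $\nu_{-t}(E_y)\ge3/4$. Put $r_0:=\min\{r,a_0,\ldots,a_T\}$ and $\kappa:=\int r_0\,d\nu$. Every balanced $e\in L_a$ equals $A(v\nu)$ for a Borel $v$ with
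\[
|v|\le9(T+1)\kappa^{-1}\|e\|_a\,r.
\]
\end{lemma}

\begin{proof}
Note that $0<\kappa\le1$. Assume $\|e\|_a=1$ and let $\bar v:=\kappa^{-1}r_0\int e_0d\mu_0$, so that $|\bar v|\le r_0/\kappa$. The functions $f_t:=(e_t-A(\bar v\nu)_t)/a_t$ satisfy $|f_t|\le2/\kappa$ and $\int a_tf_td\mu_t=0$. Define
\[
v_t(y,z):=\frac{a_t(y)}{\int a_td\mu_t}\int_{S_t}(f_t(y)-f_t(y'))\frac{1_{E_y\cap E_{y'}}(z)}{\nu_{-t}(E_y\cap E_{y'})}\,a_t(y')d\mu_t(y').
\]
Since $\nu_{-t}(E_y\cap E_{y'})\ge1/2$, we have $|v_t|\le8r/\kappa$ a.e. Integration in $z$ gives $a_t(y)f_t(y)$. Integration in $y$ gives zero by antisymmetry, so all the other marginals of $v_t\nu$ vanish. Thus $v:=\bar v+\sum_tv_t$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:coer}
Suppose that there are $\beta\in\reals$ and a Borel function $r\ge0$, positive $\nu$-a.e., such that
\begin{equation}\label{coer}
F(x)\ge\int_Sr|u|\,d\nu-\beta\qquad\forall x\in L^\infty.
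\end{equation}
Then, for some weight $a$, $Z_a$ contains all the balanced elements of $L_a$. If the marginals are fixed, Assumption~\ref{a2} holds.
\end{lemma}

\begin{proof}
We may assume $r\le1$. Let $a_t(y)$ be the largest number of the form $1/n$ with $\nu_{-t}(r(y,\cdot)\ge1/n)\ge3/4$, and $a_t(y):=1$ on the null set where there is none. By Lemma~\ref{lem:fix}, a balanced $e$ with $\|e\|_a$ small enough equals $A(v\nu)$ with $|v|\le r$. Then $\langle x,e\rangle\ge-\int r|u|d\nu$, so $W(e)\le\beta$. If the marginals are fixed, every element of $\dom W$ is balanced by Lemma~\ref{lem:W}, so $Z_a$ is the closed subspace of balanced elements.
\end{proof}

Recall that $w$ is the density of the absolutely continuous part of $\mu$ with respect to $\nu$. Thus $\mu\ge w\nu$, and $\nu\ll\mu$ means that $w>0$ $\nu$-a.e.

\begin{theorem}\label{thm:slater}
Suppose that $\nu\ll\mu$ and that some feasible $\bar\lambda$ satisfies
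\[
d\bar\lambda_t/d\mu_t\in\rinte\dom g_t^*\quad\mu_t\text{-a.e.\ for all $t$},\qquad d\bar\lambda^a/d\mu\in\inte\dom h^*\quad\nu\text{-a.e.}
\]
Then Assumption~\ref{a2} holds, and hence so do the conclusions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Write $\bar m=A\bar\lambda$ and $\bar\rho=d\bar\lambda^a/d\mu$. Let $\varrho(s)$ be the largest number of the form $1/n$ such that
\[
h^*(\bar\rho(s)+v,s)\le h^*(\bar\rho(s),s)+1
\]
at the vertices $v$ of the cube $[-1/n,1/n]^d$, and hence on the whole cube. Put $\varrho(s):=0$ if there is none. The function $\varrho$ is Borel and positive $\nu$-a.e., and $h(u)+h^*(\bar\rho)-u\cdot\bar\rho\ge\varrho|u|-1$ $\mu$-a.e. For $x\in\Phi\cap L^\infty$, this gives
\[
F(x)+C(\bar\lambda)=\Delta(x,\bar\lambda)\ge\int_S\varrho w|u|\,d\nu-1.
\]
By Lemma~\ref{lem:coer}, for some weight $a$ the convex cone $Z_a$ contains the balanced elements of $L_a$. These form a closed subspace of finite codimension, whose annihilator consists of the constants $\bar x=(\bar x_t)$ with $\sum_t\bar x_t=0$. A convex cone in a finite-dimensional space is a subspace if every linear functional that is nonpositive on it vanishes on it. It therefore suffices to show that, if such an $\bar x$ is nonpositive on $Z_a$, then it vanishes on $\dom W$.

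Let $m\in\dom I$ and suppose that $\bar x_t\cdot(m_t-\bar m_t)\ne0$ on a set of positive measure for some $t$. At almost every point, $g_t^*(\bar m_t-\epsilon(m_t-\bar m_t))$ is finite when $|\epsilon|$ is small. We can thus find $\epsilon\ne0$ and a Borel set $B_t$ such that the element $e$ with $e_t=\epsilon1_{B_t}(m_t-\bar m_t)$ and other components zero satisfies
\[
e\in L_a,\qquad I(\bar m-e)<\infty,\qquad\langle\bar x,e\rangle>0.
\]
But $W(e)\le I(\bar m-e)+J(\bar\lambda)$, so $e\in Z_a$, a contradiction. Hence $\langle\bar x,m\rangle=\langle\bar x,\bar m\rangle=0$ for all $m\in\dom I$. Since $\bar x$ also vanishes on the range of $A$, it vanishes on $\dom W$ by Lemma~\ref{lem:W}.
\end{proof}

The interiority conditions cannot be weakened in general. Indeed, suppose that $\partial h^*$ is empty outside $\inte\dom h^*$, as it is for the entropy, and that $\partial g_t^*$ is empty outside $\rinte\dom g_t^*$. Then any feasible $\lambda$ satisfying \eqref{oc} satisfies those conditions.

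The next result does not even assume that \eqref{d} is feasible.

\begin{theorem}\label{thm:finite}
Suppose that the marginals are fixed, $\nu\ll\mu$, $h^*(0,\cdot)$ is $\mu$-integrable and $\dom h^*=[0,\infty)$ $\nu$-a.e. Then $\inf\eqref{d}=-\inf\eqref{p}$. If this value is finite, there is an $x\in\Phi$ satisfying \eqref{gap}.
\end{theorem}

\begin{proof}
If $W(0)=\infty$, the claim follows from Lemma~\ref{lem:W}. Otherwise there are $\lambda^n\ge0$ with $A\lambda^n\to(1,\ldots,1)$ and $\sup_nJ(\lambda^n)<\infty$. By Lemma~\ref{lem:coer} and Theorem~\ref{thm:main}, it suffices to prove \eqref{coer}.

Let $\tau:=1/(24(T+1))$. For an integer $j$, put
\[
E:=\{h^*(2^{T+1}d\nu/d\mu)\le j\},\qquad R_t:=\{y\mid\nu_{-t}\{z\mid(y,z)\notin E\}\le2^{-T}\tau\}
\]
and $R:=\prod_tR_t$. As $j\to\infty$, $\nu(E)\to1$ and hence $\mu_t(R_t)\to1$. Let $f$ be a weak limit of a subsequence of $A(1_R\lambda^n)$. Then $0\le f_t\le1_{R_t}$, and the $f_t$ have a common integral $\alpha\ge1-\sum_t\mu_t(R_t^c)$. We consider only $j$ so large that $\alpha\ge1/2$.

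Let $\mu_t':=f_t\mu_t/\alpha\le2\mu_t$ and let $\nu'$ be the product of these probability measures. The functions $e_t(y):=\nu'_{-t}\{z\mid(y,z)\notin E\}$ are balanced with respect to $(\mu_t')$, and $e_t\le\tau$ $\mu_t'$-a.e. Apply Lemma~\ref{lem:fix} to $(\mu_t')$ with $r=1_E$ and $a_t=1$, in which case $\kappa\ge3/4$. We get a function $v$ with $|v|\le\frac121_E$ such that $\alpha(1_E+v)\nu'$ has marginals $f_t\mu_t$.

Given $x\in\Phi\cap L^\infty$, the measure
\[
\theta:=\alpha\left(1+v+\tfrac12\operatorname{sign}u\right)1_E\,\nu'
\]
satisfies $0\le\theta\le2^{T+1}1_{E\cap R}\,\nu$, so $J(\theta;R)\le J(0)+j$ by convexity. By Lemma~\ref{lem:conj},
\[
\int_Sh(u)d\mu\ge\int_Su\,d(\theta+1_{R^c}\lambda^n)-J(0)-j-J(\lambda^n).
\]
The marginal densities of $1_{R^c}\lambda^n$ converge weakly to $1-f_t$ along the subsequence. In the limit we get
\[
F(x)\ge\int_Sr_j|u|\,d\nu-\beta_j,\qquad r_j:=\frac\alpha2\,1_E\,\frac{d\nu'}{d\nu},
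\]
with a constant $\beta_j\ge0$ independent of $x$. Since $\mu_t(f_t>0)\ge\alpha$, we have $\nu(r_j>0)\to1$. Averaging these inequalities over $j$, with positive coefficients for which the average of the $\beta_j$ is finite, gives \eqref{coer}.
\end{proof}

\begin{remark}
Assumption~\ref{a2} cannot be dropped from Theorem~\ref{thm:main}, even for linear costs; see \cite[Example~2.5]{kel} or \cite[Example~1.1]{bls}. Nor can parts (i) and (ii) of Assumption~\ref{a1} be dropped from Theorem~\ref{thm:slater}.

To see this, let $T=1$, $d=2$ and $\mu=\nu$, where $\mu_0$ is uniform on $\{0,1\}$ and $\mu_1\{n\}=2^{-n}$ for $n\ge1$. Put $\bar v=(1,0)$ and
\[
\Sigma_{i,n}:=\{v\in\reals^2\mid|nv_2-i(v_1-1)|\le1\}.
\]
Let $g_0^*(v,1)=|v-4\bar v|^2$ and let $g_0^*(\cdot,0)$ be the convex indicator of $\{|v|\le2\}$. In the first version of the example, $h^*(\cdot,(i,n))$ and $g_1^*$ are the indicators of $\Sigma_{i,n}\cap\{v_1\ge|v_2|\}$ and $\{v_2=0\}$, so only (i) fails. In the second, they are the indicators of $\Sigma_{i,n}$ and $\{\bar v\}$, so only (ii) fails.

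In both versions, $\bar v\mu$ satisfies the conditions of Theorem~\ref{thm:slater}. A feasible density $\rho$ has $\rho_2(1,n)=-\rho_2(0,n)$ and therefore $\rho_1(1,n)\le3$, so $\inf\eqref{d}\ge1/2$. Now add to $\bar v\mu$ the mass $\frac32(1,1/n)$ at the point $(1,n)$ and, in the second version, also the mass $-\frac32\bar v$ at $(0,n)$. The resulting $\lambda^n$ has $J(\lambda^n)=0$ and $\|A\lambda^n-m^n\|_1\to0$ for some $m^n$ with $I(m^n)=0$. Thus $F(x)\ge\lim\langle x,m^n-A\lambda^n\rangle=0$ for all $x\in L^\infty$, and there is a duality gap.
\end{remark}

\section{Relaxation of the primal problem}\label{sec:rel}

In this section, the marginals are fixed and $\mu$ itself has marginals $\mu_t$. The relaxed primal problem of \cite{pp} is then
\begin{equation}\label{pr}\tag{PR}
\minimize\quad\bar F(x):=\int_S[h(u)-u]\,d\mu\quad\ovr\ x\in\Phi.
\end{equation}
Its solvability can be obtained for any $T$ from \cite[Theorem~15]{pp}. The question is whether its value is the right one, and whether \eqref{oc} is sufficient for optimality.

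\begin{theorem}\label{thm:suff}
Let $\varrho:S\to[0,1]$ be a Borel function such that $h^*(1\pm\varrho)$ are $\mu$-integrable and $r:=\varrho w$ is positive $\nu$-a.e. Then $\inf\eqref{d}=-\inf\eqref{p}$, and there is an $x$, feasible in \eqref{pr}, with which every solution of \eqref{d} satisfies \eqref{oc}. Suppose, in addition, that $T=1$ or
\begin{equation}\label{osg}
\int_0^1\ln\frac1{\nu(r\le\tau)}\,d\tau=\infty,
\end{equation}
where $\ln(1/0):=\infty$. Then \eqref{pr} has a solution, $\min\eqref{pr}=-\inf\eqref{d}$, and feasible $x$ and $\lambda$ are both optimal if and only if they satisfy \eqref{oc}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:slater} applies with $\bar\lambda=\mu$. Since $\bar F(x)=\Delta(x,\mu)-J(\mu)$, the $x$ in \eqref{gap} has $\bar F(x)\le-\inf\eqref{d}$. This proves the first claim. The other claims follow once we show that
\begin{equation}\label{id}
\Delta(x,\lambda)-J(\lambda)=\Delta(x,\mu)-J(\mu)
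\end{equation}
for all feasible $x$ and $\lambda$, since then $\bar F(x)+J(\lambda)=\Delta(x,\lambda)\ge0$. For $l>0$, let $x_t^l$ be the projection of $x_t$ onto $[-l,l]$ and $u^l:=-\sum_tx_t^l$.

If $T=1$, then $u^l$ lies between $0$ and $u$, so $x^l\in\Phi$. By convexity, the integrands of $\Delta(x^l,\lambda)$ are dominated by the sum of those of $\Delta(0,\lambda)$ and $\Delta(x,\lambda)$, and $\Delta(0,\lambda)<\infty$. At each point, $u^l=u$ for large $l$. Dominated convergence, or Fatou's lemma if $\Delta(x,\lambda)=\infty$, gives $\Delta(x^l,\lambda)\to\Delta(x,\lambda)$. As $\Delta(x^l,\lambda)-J(\lambda)=F(x^l)$ does not depend on $\lambda$, \eqref{id} follows.

Now assume \eqref{osg}. We first show that
\begin{equation}\label{tail}
\liminf_{l\to\infty}\,l\sum_t\mu_t(|x_t|>l)=0.
\end{equation}
By Fenchel's inequality, $\varrho|u|\le h(u)-u+\max_\pm h^*(1\pm\varrho)$, so $\int r|u|d\nu<\infty$. Choose $b$ such that $\nu(|\sum_{t'\ne t}x_{t'}|\le b)\ge1/2$ for all $t$. By independence,
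\[
\nu(|u|>l)\ge\tfrac12\max_t\mu_t(|x_t|>l+b).
\]
If \eqref{tail} fails, there are thus $\kappa,l_0>0$ with $\nu(|u|>l)\ge2\kappa/l$ for $l\ge l_0$. Then $\nu(r>\tau,|u|>l)\ge\kappa/l$ whenever $l_0\le l\le\kappa/\nu(r\le\tau)$, and
\[
\int_Sr|u|\,d\nu=\int_0^\infty\!\!\int_0^\infty\nu(r>\tau,|u|>l)\,dl\,d\tau\ge\kappa\int_0^1\ln\frac\kappa{l_0\,\nu(r\le\tau)}\,d\tau=\infty.
\]
This contradiction proves \eqref{tail}.

Let $R^l:=\prod_t\{|x_t|\le l\}$. If all integrals are restricted to $R^l$, both sides of \eqref{id} are finite and their difference is $\int_{R^l}u\,d(\mu-\lambda)$. We have $u=u^l$ on $R^l$ and $\int_Su^ld(\mu-\lambda)=0$, so
\[
\left|\int_{R^l}u\,d(\mu-\lambda)\right|\le2(T+1)\,l\sum_t\mu_t(|x_t|>l).
\]
Now \eqref{id} follows from \eqref{tail} and monotone convergence.
\end{proof}

The truncation used for $T=1$ is classical; see \cite{sim}, \cite{fg}, \cite[Lemma~1.1]{bs} and \cite[Lemma~14]{pp}. When $\varrho$ is a positive constant, \eqref{osg} is equivalent to the condition on $w$ stated in the introduction. It holds if $\mu\ge\epsilon\nu$ and, more generally, if $\int e^{\epsilon/w}d\nu<\infty$ for some $\epsilon>0$.

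\begin{remark}
In \cite[Theorem~19]{pp}, $\varrho$ can be taken constant. Assumption~\ref{a1}(iii) holds there after the first argument of $h$ is translated by a sum of $\mu_t$-integrable functions, which only translates $x$ and shifts the objectives of \eqref{d} and \eqref{pr} by opposite constants. The topological hypotheses of that theorem give attainment in \eqref{d} for any $T$ and $\mu$, by \cite[Theorem~2]{pp}. Thus its conclusions on attainment, duality and optimality remain valid when ``$\mu=\nu$'' is replaced by \eqref{osg}.
\end{remark}

We now show that \eqref{osg} is sharp. The construction builds on the discovery of Simons \cite{sim} that the expectation of a sum of three nonintegrable variables is not determined by their marginal laws.

\begin{theorem}\label{thm:sharp}
Let $T\ge2$ and let $\Theta:(0,1)\to(0,1]$ be nondecreasing with $\int_0^1\ln(1/\Theta(\tau))d\tau<\infty$. There exist countable discrete spaces $S_t$, a probability measure $\mu$ equivalent to the product $\nu$ of its marginals, and a nondecreasing convex integrand $h$ with the following properties.
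\begin{enumerate}
\item[(a)] $\nu(w\le\tau)\le\Theta(\tau)$ for all $\tau\in(0,1/11)$.
\item[(b)] $h(y,\cdot)$ and $h^*(v,\cdot)$ are $\mu$-integrable for all $y\in\reals$ and $v\ge0$.
\item[(c)] A solution $x$ of \eqref{pr} satisfies \eqref{oc} with $\lambda=\mu$, but $\mu$ does not solve \eqref{d}, and $\min\eqref{pr}<-\inf\eqref{d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adding one-point spaces, we may assume $T=2$. Let $S_t=\{0,1,\ldots\}$, $q\{i\}=2^{-i-1}$ and $Q=q\times q\times q$. Writing $[s]$ for the unit mass at $s$, put
\[
\lambda^0:=\sum_{i\ge1}2^{-i-1}\big([i,0,i-1]+[0,i,i-1]\big),\qquad\lambda^1:=\sum_{i\ge0}2^{-i-1}[i,i,i].
\]
All the marginals of both measures equal $q$. Let $x_0(i)=x_1(i)=2^i1_{\{i\ge1\}}$ and $x_2(i)=-2^{i+1}$. Then $u$ vanishes on the supports of $\lambda^0$ and $\lambda^1$, except that $u(0,0,0)=2$. Hence
\begin{equation}\label{anom}
\int_Su\,d(\lambda^0-\lambda^1)=-1.
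\end{equation}

Let $\tau_i$ be the length of the interval $\{\Theta<12\cdot2^{-i}\}$. Then
\[
\sum_{i\ge0}\tau_i\le\int_0^1\big(1+\log_2(12/\Theta(\tau))\big)d\tau<\infty,
\]
so the positive numbers $b_i:=\min\{1,11\tau_i+2^{-i}\}$ are summable. Put $\ell(s):=\max_ts_t$ and
\[
\mu:=(\lambda^0+\lambda^1+b_\ell Q)/z,
\]
where $z\in[2,3]$ is the normalizing constant. Since $Q(\ell\ge i)\le3\cdot2^{-i}$ and $|u|\le2^{\ell+1}$, the function $u$ is $\mu$-integrable.

We have $\mu_t\le3q/2$, so $\nu\le27Q/8$ and $w\ge b_\ell/11$. Given $\tau\in(0,1/11)$, let $i$ be the least index with $b_i\le11\tau$. Then $\tau>\tau_i$, so
\[
\nu(w\le\tau)\le4Q(\ell\ge i)\le12\cdot2^{-i}\le\Theta(\tau).
\]
This proves (a). Define $h$ through its conjugate by
\[
h^*(v,s):=u(s)(v-1)+(1+|u(s)|)(v-1)^2\quad\text{for $v\ge0$},
\]
and $h^*(v,s):=\infty$ for $v<0$. Then
\[
y\le h(y,s)\le y+\frac{(y-u(s))^2}{4(1+|u(s)|)},
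\]
and (b) follows. The same bounds show that $\bar F\ge0$ and $\bar F(x)=0$. Since $J(\mu)=0$, we get $\Delta(x,\mu)=0$, which is \eqref{oc}. On the other hand, $|\lambda^0-\lambda^1|\le3\mu$, so $\mu+\epsilon(\lambda^0-\lambda^1)$ is feasible for $0<\epsilon\le1/3$. By \eqref{anom}, its cost is $-\epsilon+O(\epsilon^2)$. Thus $\inf\eqref{d}<0$, which proves (c).
\end{proof}

By (b), these examples satisfy every hypothesis of the case $\nu\ll\mu$ of \cite[Theorem~19]{pp} other than $T=1$. The choice $\ln(1/\Theta(\tau))=\tau^{-1}\ln^{-2}(e^2/\tau)$ gives an example with $\int\exp(w^{-\alpha})d\nu<\infty$ for all $\alpha\in(0,1)$. A comparable failure of potentials to certify optimality has recently been found in multidimensional martingale transport \cite{bhp}.

\section{Applications to problems with fixed marginals}

Let $\Pi$ denote the set of probability measures on $S$ with marginals $\mu_t$.

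\subsection{Monge--Kantorovich problem}

\begin{corollary}\label{cor:mk}
Let $c:S\to[0,\infty]$ be Borel and finite $\nu$-a.e. Then, for every $T\ge1$,
\[
\inf_{\lambda\in\Pi}\int_Sc\,d\lambda=\sup\left\{\sum_t\int_{S_t}\varphi_td\mu_t\;\middle|\;\varphi_t\text{ bounded Borel},\ \sum_t\varphi_t\le c\text{ on }S\right\}.
\]
If the common value $\gamma$ is finite, there are Borel functions $\varphi_t:S_t\to[-\infty,\infty)$ with $\sum_t\varphi_t\le c$ on $S$ such that every $\lambda\in\Pi$ of finite cost satisfies
\[
\int_S\Big(c-\sum_t\varphi_t\Big)d\lambda\le\int_Sc\,d\lambda-\gamma.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:finite} with $\mu=\nu$ and with $h(\cdot,s)$ the convex indicator of $\{y\in\reals\mid y\le c(s)\}$. Then $J(\lambda)=\int c\,d\lambda$ for $\lambda\ge0$, and $\varphi_t:=-x_t$ satisfy $\sum_t\varphi_t\le c$ q.e.\ for $x\in\Phi$. To make the inequality hold everywhere, redefine $\varphi_t$ on the exceptional null set of $S_t$. Since $c\ge0$, a large negative constant will do when $x$ is bounded. Otherwise use $-\infty$.
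\end{proof}

For $T=1$, this recovers \cite[Theorems~1 and 2]{bs}. For general $T$, it removes the integrable upper bound from Kellerer's theorem \cite[Theorem~2.14]{kel}. When $c$ is $\nu$-integrable, Theorem~\ref{thm:suff} shows in addition that a plan of finite cost is optimal exactly when it is concentrated on $\{c=\sum_t\varphi_t\}$. In \cite[Theorem~20]{pp}, this characterization requires $c$ to be lsc.

\subsection{Capacity constraints}

Let $c,\phi:S\to[0,\infty)$ be Borel, $\mu=\nu$ and $h(y,s)=\phi(s)[y-c(s)]^+$. Then \eqref{d} minimizes $\int c\,d\lambda$ over those $\lambda\in\Pi$ with $\lambda\le\phi\nu$, and Theorem~\ref{thm:slater} reads as follows.

\begin{corollary}
Suppose that some plan of finite cost has a density $\bar\rho$ with $0<\bar\rho<\phi$ $\nu$-a.e. Then there is no duality gap, and there are real Borel functions $x_t$ such that the density of every optimal plan equals $0$ a.e.\ on $\{u<c\}$ and $\phi$ a.e.\ on $\{u>c\}$.
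\end{corollary}

Neither $c$ nor $\phi$ has to be integrable here. Korman, McCann and Seis \cite{kms} treat two marginals under a uniform Slater condition, while \cite[Theorem~22]{pp} assumes that $c$ and $\phi$ are integrable and $\inf\phi>1$. Under those stronger hypotheses, both papers obtain integrable potentials.

\subsection{Schr\"odinger problem}

Consider minimizing the entropy relative to a probability measure $R$ over $\Pi$. When $T=1$, a plan of finite entropy whose density has the form $\exp(-\sum_tx_t)$ is optimal; see \cite{fg} and \cite[Theorem~23]{pp}. For general $T$, Carlier and Laborde \cite{cl} prove well-posedness of the Schr\"odinger system in $L^\infty$ for bounded data. For $T=2$, the product form alone does not imply optimality, even if the plan, $R$ and $\nu$ are all equivalent.

Indeed, in the notation of the proof of Theorem~\ref{thm:sharp}, let $\mu$ and $R$ be the probability measures proportional to $\lambda^0+\lambda^1+e^{-|u|}Q$ and to $e^{-u}\mu$. Then $\mu$ has finite entropy and $d\mu/dR$ is a constant multiple of $\exp(-\sum_tx_t)$. By \eqref{anom}, replacing $\mu$ by $\mu+\epsilon(\lambda^0-\lambda^1)$ preserves the marginals and changes the entropy by $-\epsilon+O(\epsilon^2)$.

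\section{Appendix}

The proof of Lemma~\ref{lem:conj} uses the following consequence of Kellerer's duality theorem \cite{kel}, stated in this form in \cite[Proposition~2.1]{bgms}. If a Borel subset of $S$ is null for every $\pi\in\Pi$, then it is contained in $\bigcup_t\{s\mid s_t\in N_t\}$ for some $\mu_t$-null sets $N_t$.

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
Suppose that $u\in D$ q.e.\ on $B$. By Fenchel's inequality, the supremum is at most $\int_Bh(u)d\mu$. The interchange rule \cite[Theorem~14.60]{rw} shows that this bound is already the supremum over $\lambda'\ll\mu$. The rule applies because $h^*(d\lambda^a/d\mu)$ is integrable.

Otherwise, let $v(s)$ be $u(s)$ minus its projection onto $D(s)$ for $s\in B$, and $v:=0$ outside $B$. The function $v$ is Borel by \cite[Proposition~14.28 and Exercise~14.17]{rw}, it is bounded since $0\in D$, and $u\cdot v-\sigma_D(v)=|v|^2$ on $B$. By Kellerer's result, some $\pi\in\Pi$ charges $\{v\ne0\}$. Since $\sigma_D$ is sublinear and $h^*(y+y')\le h^*(y)+\sigma_D(y')$,
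\[
\int_Bu\,d(\lambda+nv\pi)-J(\lambda+nv\pi;B)\ge\int_Bu\,d\lambda-J(\lambda;B)+n\int_B|v|^2d\pi.
\]
Letting $n\to\infty$ shows that the supremum is infinite.

For the last claim, let $J(\lambda';B)<\infty$ and
\[
B^n:=B\cap\prod_t\{d|\lambda'-\lambda|_t/d\mu_t\le n\}.
\]
The measures $\lambda+1_{B^n}(\lambda'-\lambda)$ satisfy the stated restrictions. By dominated convergence, their values in the supremum converge to that of $\lambda'$.
\end{proof}

\end{document}
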